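\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\pp}{\mathbb{P}}

\begin{document}
\title[Unavoidable hypertrees in Steiner systems]{Unavoidable hypertrees in Steiner systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a town of $n$ people every club has $r$ members, and any two people share exactly one club. Several rival candidates recruit supporters. A candidate can only recruit whole clubs to which she belongs, and nobody may support two candidates. Can the candidates always divide almost the whole town in agreed proportions? For $r=3$ they can, and this is a special case of the Elliott--R\"odl conjecture, now a theorem: every large Steiner triple system contains every almost spanning hypertree.

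We show that the analogous statement is false for every block size $r\geq 4$. Some Steiner systems miss a hypertree on $(2+o(1))\frac{\ln r}{r}n$ vertices, so the greedy embedding is optimal up to a logarithmic factor. For $D\geq r^4$ we determine, up to an absolute constant factor, how large a hypertree of maximum degree $n/D$ can be while still lying in every Steiner system: the answer is $\Theta(\min\{1,\frac{\ln D}{r}\})n$ vertices. We also show that the Elliott--R\"odl statement holds for the systems $S(t,r,n)$ exactly when $t\geq3$ or $r=3$.
\end{abstract}

\maketitle

\section{Introduction}

An $r$-uniform \emph{hypertree} is built from a single vertex by adding edges of size $r$, each of which has exactly one vertex in common with the part built so far. For $r>t\geq2$, a \emph{Steiner system} $S(t,r,n)$ is an $r$-uniform hypergraph on $n$ vertices in which any $t$ vertices lie in exactly one edge. Its edges are called \emph{blocks}. Our subject is the following question.

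\begin{question}\label{q:main}
Fix $r>t\geq 2$ and $\varepsilon>0$, and let $n$ be large. Does every $S(t,r,n)$ contain every $r$-uniform hypertree with at most $(1-\varepsilon)n$ vertices? If not, up to which size are hypertrees unavoidable?
\end{question}

Elliott and R\"odl~\cite{ER} conjectured that the answer is yes for Steiner triple systems, that is, for $t=2$ and $r=3$, and proved it for a class of subdivision trees. Arman, R\"odl and Sales confirmed the conjecture for $d$-ary hypertrees~\cite{ARS2} and for ``turkeys''~\cite{ARS}, which consist of a hypertree of bounded size with stars of linear size attached to it. The full conjecture was proved by Im, Kim, Lee and Methuku~\cite{IKLM}. Results and problems on bounded degree hypertrees in linear hypergraphs of higher uniformity are discussed by Chen and Lo~\cite[Section 11.2]{CL}.

The blocks through a vertex of a Steiner triple system define a perfect matching on the other vertices. Embedding a turkey therefore amounts to combining several perfect matchings into one almost perfect matching with a prescribed share from each. Such \emph{colourful matchings} were found in~\cite{ARS}; see~\cite{AFMS,BCS} for exact results on three colours. In an $S(2,r,n)$ the matchings are $(r-1)$-uniform. We will see that for $r\geq4$ they may be impossible to combine, no matter which vertices serve as the centres of the stars.

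We call a hypertree an \emph{expansion} if each of its edges has at most two vertices of degree larger than one. These are the hypertrees obtained from ordinary trees by enlarging every edge with $r-2$ new vertices. The next definition measures how far Question~\ref{q:main} is from having a positive answer.

\begin{definition}\label{def:c}
Let $c_r$ be the supremum of all $c\in[0,1]$ such that, for all sufficiently large $n$, every $S(2,r,n)$ contains every $r$-uniform hypertree with at most $cn$ vertices. Define $c_r^*$ in the same way using only expansions, and $c_r(D)$ using only hypertrees of maximum degree at most $n/D$.
\end{definition}

A greedy embedding gives $c_r\geq 1/(r-1)$, and the theorem of~\cite{IKLM} says that $c_3=1$. Our main result shows that triple systems are an exception.

\begin{theorem}\label{thm:main}
For every $r\geq4$ we have $\frac1{r-1}\leq c_r\leq c_r^*\leq 0.92$. As $r\to\infty$,
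$$(1-o(1))\frac{\ln r}{r}\leq c_r^*\leq(2+o(1))\frac{\ln r}{r}.$$
In particular, $c_r=r^{-1+o(1)}$.
\end{theorem}

The obstruction comes from vertices of linear degree. The next theorem describes how it weakens as the maximum degree decreases.

\begin{theorem}\label{thm:degree}
Let $r\geq4$, $d=r-1$ and $D\geq4r$. Then
$$1-\left(\frac{3d^3}{D}\right)^{1/d}\leq c_r(D)\leq\frac{2\ln D}{d(1-d/D)}.$$
In particular, $c_r(D)=\Theta\left(\min\{1,\frac{\ln D}{r}\}\right)$ for $D\geq r^4$, with absolute implied constants. Moreover, $c_r(D)<1$ whenever $D\leq (r-1)2^{r-2}$.
\end{theorem}

When $\ln r\ll\ln D\ll r$, the two bounds differ by a factor of $2+o(1)$. For fixed $r$ the lower bound tends to $1$ as $D\to\infty$, so almost spanning hypertrees of maximum degree $o(n)$ are unavoidable for every block size. We also obtain a complete answer to the first part of Question~\ref{q:main}, in which the case $r=3$ is the theorem of~\cite{IKLM}.

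\begin{corollary}\label{cor:class}
Let $r>t\geq2$. The first part of Question~\ref{q:main} has a positive answer for every $\varepsilon>0$ if and only if $t\geq3$ or $r=3$.
\end{corollary}

These results follow from two separate statements. Throughout the paper $d=r-1$. A \emph{petal} at a vertex $v$ is a set $B\setminus\{v\}$, where $B$ is a block containing $v$. Let $h(x)=-x\ln x-(1-x)\ln(1-x)$. For $p_1,\ldots,p_k\geq0$ with $p_0=1-\sum_{i=1}^kp_i\geq0$, put
$$\Phi(p_1,\ldots,p_k)=-\sum_{i=0}^kp_i\ln p_i-\left(1-\frac1d\right)\sum_{i=1}^kh(p_i).$$
We say that $n$ is \emph{admissible} if $d$ divides $n-1$ and $\binom r2$ divides $\binom n2$.

\begin{theorem}\label{thm:stars}
Let $r\geq3$, $k\geq2$ and $\varepsilon>0$. For every sufficiently large admissible $n$ there is an $S(2,r,n)$ with the following property. If $v_1,\ldots,v_k$ are distinct vertices, $U_1,\ldots,U_k$ are pairwise disjoint sets, and each $U_i$ is a union of petals at $v_i$, then
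$$\Phi\left(\frac{|U_1|}{n},\ldots,\frac{|U_k|}{n}\right)\geq-\varepsilon.$$
\end{theorem}

Note that $\Phi(\frac12,\frac12)=(\frac2d-1)\ln2$. This is zero for triple systems and negative for all larger block sizes.

\begin{theorem}\label{thm:embed}
Let $r>t\geq2$, $c\in(0,1)$ and $D\geq1$, and let $n$ be sufficiently large. Let $T$ be an $r$-uniform hypertree with at most $cn$ vertices. Then every $S(t,r,n)$ contains $T$ in each of the following cases:
\begin{itemize}
\item[(i)] $t=2$, $D>3d^3(1-c)^{-d}$, and $T$ has maximum degree at most $n/D$;
\item[(ii)] $t=2$, $c<(1-c)^d$, and $T$ is an expansion;
\item[(iii)] $t\geq3$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm:stars} is proved in Section~\ref{sec:stars}. The system is obtained by completing a random greedy packing, as in Keevash's enumeration of designs~\cite{K2}. Our contribution is an estimate for the stars of this packing that is accurate on the exponential scale. For two stars of equal size, the resulting inequality is the same as in Bollob\'as' bound~\cite{B} on independent sets in random regular graphs.

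Theorem~\ref{thm:embed} is proved in Section~\ref{sec:embed}. The idea of embedding a tree level by level into random sets, with a reservoir for the leftover, is taken from Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and from~\cite{IKLM}. Those papers pack large stars by switching, which has no counterpart here because of Theorem~\ref{thm:stars}. We use instead a bounded number of steps of the R\"odl nibble~\cite{R}, choosing the centres in each step so that their petals are almost unaffected by the dependencies created earlier. Theorems~\ref{thm:main} and~\ref{thm:degree} and Corollary~\ref{cor:class} are deduced in Section~\ref{sec:thresholds}.

\section{Preliminaries}

We use $[k]$ for $\{1,\ldots,k\}$, and $x=y\pm z$ means $|x-y|\leq z$. In Sections~\ref{sec:stars} and~\ref{sec:embed}, asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

We need the concentration inequalities of McDiarmid~\cite{M} and Freedman~\cite{F}.

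\begin{theorem}\label{thm:McD}
Let $X$ be a function of $n$ independent random variables that changes by at most $b$ when one of them is changed. Then $\pp(|X-\mathbb EX|\geq a)\leq2\exp(-2a^2/(b^2n))$.
\end{theorem}

\begin{theorem}\label{thm:Fr}
Let $(X_i)$ be a martingale whose increments are at most $b$ in absolute value and have conditional variances summing to at most $v$. Then
$$\pp\left(\max_i|X_i-X_0|\geq a\right)\leq2\exp\left(-\frac{a^2}{2(v+ab)}\right).$$
\end{theorem}

A graph with $n$ vertices and $\rho\binom n2$ edges is \emph{$(\eta,s)$-typical} if every set $X$ of at most $s$ vertices has $(1\pm\eta)\rho^{|X|}n$ common neighbours. The following is a special case of Keevash's theorem on the existence of designs~\cite{K1}; see also~\cite{GKLO}.

\begin{theorem}\label{thm:Keevash}
For every $r\geq3$ and $\tau>0$ there are $\eta>0$ and $s$ such that the following holds for large $n$. Let $G$ be an $(\eta,s)$-typical graph with $n$ vertices and at least $\tau\binom n2$ edges. If all degrees of $G$ are divisible by $r-1$ and its number of edges is divisible by $\binom r2$, then the edges of $G$ can be partitioned into copies of $K_r$.
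\end{theorem}

Given nonnegative weights on the edges of a hypergraph, the \emph{load} of a vertex, or of a pair of vertices, is the total weight of the edges containing it. We use Kahn's form~\cite{Kahn} of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}\label{thm:Kahn}
For every $r$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that the edges of an $r$-uniform hypergraph have total weight $w$, every vertex has load at most $1$, and every pair has load at most $\delta$. Then there is a matching with at least $(1-\varepsilon)w$ edges.
\end{theorem}

\section{Proof of Theorem~\ref{thm:stars}}\label{sec:stars}

\subsection{Choice of constants}
The function $\Phi$ is uniformly continuous. Choose $\tau\in(0,1)$ so that decreasing each argument by at most $3\tau$ changes $\Phi$ by at most $\varepsilon/2$. Let $s\geq r$ be large enough for Theorem~\ref{thm:Keevash} with this $\tau$. Let $n$ be admissible, and put $N=(n-1)/d$.

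\subsection{Proof plan}
We remove random copies of $K_r$ from $K_n$ until the density has dropped to $\tau$, and Theorem~\ref{thm:Keevash} decomposes the rest. Step 1 checks that the graph stays typical. As long as it does, a new petal at $v$ behaves like a random $d$-subset of the neighbourhood of $v$, whatever has happened before. In Step 2 this gives a bound on the probability that given sets are unions of petals at given centres. Step 3 is a union bound.

\subsection{Formal proof}
Let $G_0=K_n$, and obtain $G_{i+1}$ from $G_i$ by deleting the edges of a uniformly random copy of $K_r$. The density of $G_i$ is $\rho_i=1-i\binom r2/\binom n2$. Let $M$ be the largest integer with $\rho_M\geq\tau$. For a constant $L$ to be chosen below, put
$$\eta_i=n^{-1/4}(1+L/n^2)^i.$$
Since $M\leq n^2$, we have $\eta_i\leq e^Ln^{-1/4}=o(1)$ for $i\leq M$. The process \emph{fails}, and is stopped, as soon as some $G_i$ with $i\leq M$ is not $(\eta_i,s)$-typical. Otherwise it ends with $G_M$.

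\medskip
{\bf Step 1.} The first claim is standard, and we include its short proof.

\begin{claim}\label{cl:typical}
For a suitable $L$, the process fails with probability $o(1)$.
\end{claim}

\begin{proof}
The implied constants below do not depend on $L$. Suppose that $G_i$ is $(\eta_i,s)$-typical. Choosing vertices one at a time shows that every edge lies in $(1+O(\eta_i))\rho_i^{\binom r2-1}n^{r-2}/(r-2)!$ copies of $K_r$. Hence every edge is deleted in the next step with probability $(1+O(\eta_i))\theta_i$, where $\theta_i=1-\rho_{i+1}/\rho_i=\Theta(n^{-2})$. Two given edges are both deleted with probability $O(n^{-3})$.

Fix a set $X$ of $j\leq s$ vertices. Let $Y_i$ be the number of its common neighbours in $G_i$, and let $Z_i=Y_i-\rho_i^jn$. Both the conditional expectation of $Y_{i+1}-Y_i$ and the difference $\rho_{i+1}^jn-\rho_i^jn$ equal $-(1+O(\eta_i))j\theta_i\rho_i^jn$. So the conditional expectation of $Z_{i+1}-Z_i$ is at most $C\eta_i/n$ in absolute value, for a constant $C$.

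In one step $Y_i$ changes by at most $r$, and it changes only if the deleted clique meets $X$, which has probability $O(1/n)$. Thus the conditional variances sum to $O(n)$. Apply Theorem~\ref{thm:Fr} to the martingale part of $Z_i$. With probability $1-\exp(-\Omega(n^{1/3}))$, at all times up to and including the end of the process,
$$|Z_i|\leq s+n^{2/3}+\frac Cn\sum_{l<i}\eta_l\leq 2n^{2/3}+\frac CL\eta_in.$$
For $L=2C\tau^{-s}$ this is at most $\eta_i\tau^sn\leq\eta_i\rho_i^jn$. A union bound over $X$ finishes the proof.
\end{proof}

\begin{claim}\label{cl:count}
If $G_i$ is $(\eta_i,s)$-typical, then every vertex set $A$ spans $\rho_i^{\binom d2}|A|^d/d!+o(n^d)$ copies of $K_d$, uniformly in $i$ and $A$.
\end{claim}

\begin{proof}
Let $\deg_A(x)$ be the number of neighbours of $x$ in $A$. Typicality gives $\sum_x\deg_A(x)=\rho_i|A|n+o(n^2)$ and $\sum_x\deg_A(x)^2=\rho_i^2|A|^2n+o(n^3)$. Hence $\deg_A(x)=\rho_i|A|+o(n)$ for all but $o(n)$ vertices $x$. The claim follows by induction on the size of the clique, applied to the neighbourhoods in $A$ of the vertices of $A$.
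\end{proof}

{\bf Step 2.} We regard the deleted cliques as blocks. The next claim is the key estimate.

\begin{claim}\label{cl:LD}
Let $v_1,\ldots,v_k$ be distinct vertices, and let $W_1,\ldots,W_k$ be sets containing none of them. The probability that the process does not fail and each $W_j$ is a union of petals at $v_j$ is at most
$$\exp\left(-\left(1-\frac1d\right)n\sum_{j=1}^kh\left(\frac{|W_j|}n\right)+o(n)\right),$$
where the error term is uniform.
\end{claim}

\begin{proof}
We may assume that $a_j=|W_j|/d$ is an integer for each $j$. Call a step a \emph{$j$-step} if the deleted clique contains $v_j$ and no other vertex among $v_1,\ldots,v_k$. On the event in question, exactly $a_j$ of the $j$-steps create a petal at $v_j$ inside $W_j$, and every other $j$-step creates a petal disjoint from $W_j$. Record these outcomes in order by the letters $1$ and $0$, and append zeros to get a word of length $N$ with $a_j$ ones.

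Fix such a word $\omega_j$ for every $j$. To a letter of $\omega_j$ that is preceded by $x$ ones and $y$ zeros, assign the number
$$u=\frac{a_j-x}{N-x-y}\ \text{ if it is a one},\qquad u=\frac{N-a_j-y}{N-x-y}\ \text{ if it is a zero}.$$
The product of these numbers over $\omega_j$ is $\binom N{a_j}^{-1}$. The letters after the last one have $u=1$, so we discard them.

Suppose that the process has not failed so far, and that its $j$-steps have produced an initial part of $\omega_j$ with $x$ ones and $y$ zeros. Then $v_j$ has at most $d(a_j-x)$ neighbours in $W_j$ and at most $d(N-a_j-y)$ neighbours outside $W_j$. Fewer than $k$ deleted cliques contain $v_j$ together with another centre, so the degree of $v_j$ is $d(N-x-y)-O(1)$. By typicality this degree is at least $\tau n/2$.

Conditioned on the next step being a $j$-step, the new petal is a uniformly random $K_d$ among the neighbours of $v_j$ that are not centres. By Claim~\ref{cl:count}, it produces the next letter of $\omega_j$ with conditional probability at most $u^d+\zeta$. Here $u$ is the number assigned to that letter, and $\zeta=\zeta(n)>0$ tends to zero and does not depend on any of our choices.

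Consider the random variable that starts at $1$, is divided by $u^d+\zeta$ whenever a prescribed letter is produced, and becomes $0$ if a $j$-step does not produce the prescribed letter or the process fails. All other steps leave it unchanged. We have just shown that it is a supermartingale. Therefore the probability that all $k$ words are produced without failure is at most
$$\prod_{j=1}^k\ \prod_{\text{letters of }\omega_j}(u^d+\zeta).$$
Within one word, each $l\in[N]$ is the numerator of $u$ at most twice, and then $u\geq l/N$. Consequently
$$\sum_{\text{letters of }\omega_j}\ln(1+\zeta u^{-d})\leq2N\int_0^1\ln(1+\zeta z^{-d})\,\mathrm dz=o(n),$$
by dominated convergence. So the probability above is at most $e^{o(n)}\prod_j\binom N{a_j}^{-d}$. Summing over the $\prod_j\binom N{a_j}$ choices of the words gives $e^{o(n)}\prod_j\binom N{a_j}^{-(d-1)}$. Since $\ln\binom N{a_j}=\frac nd\,h(|W_j|/n)+o(n)$, the claim follows.
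\end{proof}

{\bf Step 3.} There are at most $\exp(-n\sum_{j=0}^kp_j\ln p_j)$ ways to choose disjoint sets $W_1,\ldots,W_k$ of sizes $p_1n,\ldots,p_kn$, and polynomially many ways to choose the sizes and the centres. By Claims~\ref{cl:typical} and~\ref{cl:LD}, there is an outcome of the process that does not fail and in which
\begin{equation}\label{eq:W}
\Phi(|W_1|/n,\ldots,|W_k|/n)\geq-\varepsilon/2
\end{equation}
whenever $v_1,\ldots,v_k$ are distinct, the sets $W_j$ are disjoint and contain no centre, and each $W_j$ is a union of petals at $v_j$.

Since $n$ is admissible, $G_M$ satisfies the divisibility conditions of Theorem~\ref{thm:Keevash}. Its decomposition, together with the deleted cliques, is an $S(2,r,n)$. Let $v_j$ and $U_j$ be as in Theorem~\ref{thm:stars}. Remove from $U_j$ the petals that come from $G_M$ and the petals that contain a centre. This removes at most $2\tau n+dk\leq3\tau n$ vertices, and the remaining sets satisfy~\eqref{eq:W}. Theorem~\ref{thm:stars} now follows from the choice of $\tau$. \qed

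\section{Proof of Theorem~\ref{thm:embed}}\label{sec:embed}

\subsection{Proof plan}
We split $T$ into a small core, twigs of bounded size attached to the core, and a few other edges. The core and the other edges are embedded greedily into a random reservoir. A bounded number of core vertices are \emph{heavy}, in the sense that they carry linearly many twigs. For them we select petals at random, in such a way that the fate of each vertex depends on a bounded number of coin flips. The unselected vertices then behave like a random set, and the twigs can be completed there one level at a time.

In this section $S$ is an $S(t,r,n)$ with vertex set $V$. For $i\leq t$, let $\lambda_i$ be the number of blocks through $i$ given vertices. Then $\lambda_2=\lambda_1d/(n-1)$, and $\lambda_3=\lambda_2(r-2)/(n-2)$ if $t\geq3$.

\subsection{Auxiliary lemmas}
A \emph{link} between vertices $u$ and $v$ consists of two edges, one containing $u$ and the other containing $v$, that share exactly one vertex, different from $u$ and $v$. Its vertices other than $u$ and $v$ form its \emph{interior}. When we \emph{add a link} to a hypergraph, its ends are old and its interior is new. When we \emph{add a pendant edge}, exactly one of its vertices is old.

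\begin{lemma}\label{lem:split}
For every $\mu>0$ there is $K$ such that, for large $n$, every $r$-uniform hypertree $T$ with at most $n$ vertices contains a hyperforest $F$, the \emph{core}, and a family of hypertrees, the \emph{twigs}, with the following properties.
\begin{itemize}
\item[(a)] $F$ has at most $\mu n$ vertices.
\item[(b)] Every twig has at most $K$ edges and has exactly one vertex in $F$, its \emph{root}, which lies in exactly one edge of the twig. Distinct twigs share no vertex outside $F$.
\item[(c)] $T$ is obtained from the union of $F$ and the twigs by adding links and then pendant edges, with at most $\mu n$ edges in total.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L$ be a large integer. Root $T$ at any vertex. Every edge then has one \emph{top} vertex and $d$ \emph{lower} vertices, and an edge is a \emph{child} of another if its top is a lower vertex of the other. An edge is \emph{below} $x$ if its top is $x$ or a descendant of $x$. Going from the leaves upwards, mark a vertex if at least $L^2$ edges are below it but not below a previously marked vertex. Mark the root as well. The number $z$ of marked vertices is at most $2n/L^2$. Let $T'$ be the union of the paths from the root to the marked vertices.

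Call an edge of $T'$ \emph{plain} if it has no marked vertex and, within $T'$, it has exactly one child and is the only child of its parent. At most $z$ edges of $T'$ have a marked lower vertex, and they include all childless edges. Hence at most $z$ edges have two or more children, and at most $2z$ edges have a sibling or have no parent. At most $z$ further edges have a marked top. So at most $5z$ edges of $T'$ are not plain.

The plain edges form maximal paths, which we call \emph{chains}. The last edge of a chain has a child that is not plain, so there are at most $5z$ chains. The \emph{ends} of a chain are the top of this child and the top of its first edge. Both lie in edges that are not plain. The other vertices of a chain are \emph{inner}; they lie in no edge of $T'$ outside the chain.

Let $F$ consist of the root, the edges of $T'$ that are not plain, and the chains with fewer than $2L$ edges. It has at most $15Lz\leq30n/L$ edges, so (a) holds for large $L$.

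Every component of $T-E(T')$ contains exactly one vertex of $T'$, and we say that it \emph{hangs} from that vertex. Consider a chain with at least $2L$ edges, together with everything that hangs from its inner vertices. The lower vertices of its first edge were not marked, so this hypertree has at most $K:=dL^2$ edges. The chain contains $L$ links with disjoint interiors, each made of two consecutive edges. For one of them, at most $dL$ edges hang from the interior. Set this link and those edges aside. What remains are at most two hypertrees, each containing one end of the chain and no other vertex of $F$. They are twigs.

Finally, split each component that hangs from a vertex $x$ of $F$ into hypertrees in which $x$ has degree one. None of their other vertices is marked, so each has at most $K$ edges. They are the remaining twigs. We have set aside at most $5z(dL+2)\leq10rn/L$ edges, which gives (c).
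\end{proof}

\begin{lemma}\label{lem:res}
For every $\sigma\in(0,1)$ there is $\gamma>0$ with the following property. Let $R$ contain every vertex of $S$ independently with probability $\sigma$. With probability $1-o(1)$, for every set $X$ of at most $\gamma n$ vertices and all distinct $u,v\in V$, the set $R\setminus X$ contains a petal at $u$ and the interior of a link between $u$ and $v$.
\end{lemma}

\begin{proof}
Let $|Y|\leq n/(4r)$. At most $|Y|\lambda_2<\lambda_1$ petals at $u$ meet $Y$, so some petal avoids $Y$. There is also a link between $u$ and $v$ whose interior avoids $Y$. Indeed, if $t=2$, take a vertex $x$ lying on no block that joins $u$ or $v$ to another vertex of $Y\cup\{u,v\}$, and use the blocks through $u,x$ and through $x,v$. If $t\geq3$, take any $x\notin Y\cup\{u,v\}$ and choose the two blocks one after the other, which is possible since $(|Y|+r)\lambda_3<\lambda_2$.

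Repeating this, we find at least $n/(8r^2)$ disjoint petals at $u$, and as many links with disjoint interiors. Within each family, these sets lie in $R$ independently, each with probability at least $\sigma^{2r}$. By Theorem~\ref{thm:McD} and a union bound over $u$ and $v$, with probability $1-o(1)$ more than $\gamma n$ members of every family lie in $R$, where $\gamma=\sigma^{2r}/(20r^2)$.
\end{proof}

All further random choices are made using independent random variables $\xi_x$, $x\in V$, each of which is an infinite sequence of independent uniform numbers in $[0,1]$.

\begin{definition}\label{def:local}
A random labelling of $V$ is \emph{$C$-local} if there are deterministic sets $I(x)\ni x$ such that the label of $x$ is a function of $(\xi_y)_{y\in I(x)}$, every $I(x)$ has at most $C$ elements, and every vertex lies in at most $C$ of these sets. Distinct vertices $x,x'$ are \emph{dependent} if $I(x)\cap I(x')\neq\emptyset$. For $t=2$, a vertex is \emph{exceptional} if it lies in at least $\sqrt n$ blocks that contain a dependent pair.
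\end{definition}

The labels on a set without dependent pairs are mutually independent. Every vertex is in at most $C^2$ dependent pairs. For $t=2$ each pair lies in only one block, so there are $O(\sqrt n)$ exceptional vertices. The next lemma selects petals for a few new centres.

\begin{lemma}\label{lem:heavy}
Let $t=2$. Consider a $C$-local labelling in which every vertex has the label ``free'' with probability $\alpha$. Let $W$ be a set of at most $d$ vertices that are not exceptional, and let $q_v\geq0$ for $v\in W$. Assume that $q_v\leq\alpha^d/(3d^2)$ for all $v\in W$, or that $W=\{v\}$ and $q_v\leq\alpha^d$. Then, using fresh random numbers, we can give some free vertices new labels from $W\cup\{\text{``waste''}\}$ so that
\begin{itemize}
\item[(a)] the new labelling is $3d^4C$-local;
\item[(b)] every vertex is free with probability $\alpha-\sum_{v\in W}q_v$;
\item[(c)] for each $v\in W$, the vertices labelled $v$ form a union of petals at $v$, and their expected number is $q_vn+O(\sqrt n)$.
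\end{itemize}
\end{lemma}

\begin{proof}
Call a petal \emph{good} if it contains no dependent pair. Fewer than $\sqrt n$ petals at each $v\in W$ are not good. Put $\pi=1/d^2$ under the first assumption and $\pi=1$ under the second. Nominate every good petal at every $v\in W$ independently with probability $\pi$. A nominated petal \emph{succeeds} if all its vertices are free and it meets no other nominated petal.

A petal meets at most $d(|W|-1)$ other petals at vertices of $W$. So a good petal at $v$ succeeds with probability at least $\alpha^d d^{-2}(1-d^{-2})^{d^2-1}\geq\alpha^d/(3d^2)$ in the first case, and with probability $\alpha^d$ in the second. In both cases this is at least $q_v$. Using one more independent coin for each petal, we keep some of the successful petals so that every good petal at $v$ is kept with probability exactly $q_v$. Its vertices then receive the label $v$.

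Each vertex lies in at most one petal at each $v$, so it is still free with probability at least $\alpha-\sum_vq_v\geq0$. With another independent coin for each vertex we turn some free vertices into waste, so that (b) holds. Part (c) is clear.

The coins of a vertex $x$ are read from unused coordinates of $\xi_x$, and the coins of a petal from unused coordinates at one of its vertices. Join two vertices if they lie in a common petal at a vertex of $W$. This graph has maximum degree at most $d^2$. The new label of $x$ is determined by the old labels and the coins within distance two of $x$, which gives (a).
\end{proof}

The last lemma embeds one level of the twigs. Fix $\alpha\in(0,1]$ and $C$. Let $A$ be the set of vertices with a certain label in a $C$-local labelling, and suppose that every vertex lies in $A$ with probability $\alpha$. If $t\geq3$, suppose also that the labels are independent.

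For $t=2$, let $A(u)$ be the union of the petals at $u$ that lie in $A$. For $t\geq3$ and $u\neq y$, let $X_{u,y}$ count the blocks through $u$ and $y$ whose other vertices lie in $A$. We call an outcome of $A$ \emph{regular} if each of the following quantities is within $n^{2/3}$ of its expectation:
\begin{itemize}
\item $|A|$;
\item $|A(u)\cap A(u')|$ for all $u,u'\in V$, including $u=u'$, if $t=2$;
\item $X_{u,y}/\lambda_3$ for all $u\neq y$, if $t\geq3$.
\end{itemize}
Changing one $\xi_x$ changes each quantity by $O(1)$. By Theorem~\ref{thm:McD}, $A$ is regular with probability $1-\exp(-\Omega(n^{1/3}))$.

\begin{lemma}\label{lem:level}
Let $A$ be regular. Place $m(u)$ tokens on each $u\in V$, with $m=\sum_um(u)\leq\alpha n/d$. If $t=2$, assume that $\Delta=\max_um(u)=o(n)$. Then all but $o(n)$ tokens can be given pairwise disjoint petals inside $A$, where a token on $u$ receives a petal at $u$.
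\end{lemma}

The tokens may be placed after $A$ has been revealed.

\begin{proof}
Form an $r$-uniform hypergraph on the union of $A$ and the set of tokens. Its edges consist of a token, on $u$ say, and a petal at $u$ inside $A$. Give every edge the weight $1/(\alpha^d\lambda_1)$. We claim that
\begin{itemize}
\item[(L1)] the loads of the tokens differ from $1$ by $o(n)$ in total;
\item[(L2)] the loads of the vertices of $A$ exceed $1$ by $o(n)$ in total;
\item[(L3)] every pair has load $o(1)$.
\end{itemize}
This suffices. By (L1) the total weight is $m+o(n)$. By (L1) and (L2), we can make all vertex loads at most $1$ by removing weight $o(n)$. Then Theorem~\ref{thm:Kahn} gives a matching with $m-o(n)$ edges.

\smallskip
{\bf Case 1.} Let $t\geq3$. By regularity, $X_{u,y}=(1+o(1))\alpha^{d-1}\lambda_2$. The number of petals at $u$ inside $A$ is $\frac1d\sum_{y\in A\setminus\{u\}}X_{u,y}=(1+o(1))\alpha^d\lambda_1$, which gives (L1). A vertex of $A$ has load at most $(1+o(1))m\lambda_2/(\alpha\lambda_1)\leq1+o(1)$, which gives (L2). A pair has load $O((\lambda_2+m\lambda_3)/\lambda_1)=O(1/n)$.

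\smallskip
{\bf Case 2.} Let $t=2$. Two vertices of $A$ lie in one block, so they are in at most $r\Delta$ edges. A token and a vertex are in at most one edge. This gives (L3).

For $y\neq u$, let $P_u(y)$ be the petal at $u$ containing $y$. Call $(u,y)$ \emph{bad} if $u=y$ or $P_u(y)$ contains a dependent pair. There are $O(n)$ bad pairs, because there are $O(n)$ dependent pairs and each determines its block. For all other pairs $\pp(y\in A(u))=\alpha^d$. By regularity,
\begin{equation}\label{eq:first}
\sum_um(u)\,\bigl||A(u)|-\alpha^dn\bigr|\leq mn^{2/3}+O(\Delta n)=o(n^2).
\end{equation}
A token on $u$ has load $|A(u)|/(\alpha^d(n-1))$, so (L1) follows.

Give the triple $(u,u',y)$ the mass $m(u)m(u')$. Triples whose entries lie in a common block, including those with a repeated entry, have total mass $O(\Delta n^2)$. So do the triples for which $(u,y)$ or $(u',y)$ is bad. Next, given $u\neq y$, only $O(1)$ vertices $x\neq y$ are dependent with a vertex of $P_u(y)$, and $x\in P_{u'}(y)$ forces $u'$ to lie on the block through $x$ and $y$. So the triples for which such an $x$ exists also have total mass $O(\Delta n^2)$.

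For every remaining triple, $P_u(y)\cup P_{u'}(y)$ has $2d-1$ vertices and no dependent pair, so $\pp(y\in A(u)\cap A(u'))=\alpha^{2d-1}$. Let $f(y)$ be the sum of $m(u)$ over all $u$ with $y\in A(u)$. By regularity and~\eqref{eq:first},
$$\sum_{y\in A}f(y)=m\alpha^dn+o(n^2),\qquad\sum_{y\in A}f(y)^2=m^2\alpha^{2d-1}n+o(n^3).$$
As $|A|=\alpha n+o(n)$, we get $\sum_{y\in A}(f(y)-m\alpha^{d-1})^2=o(n^3)$. By the Cauchy--Schwarz inequality, $\sum_{y\in A}|f(y)-m\alpha^{d-1}|=o(n^2)$. The load of $y$ is $df(y)/(\alpha^d(n-1))$, and $dm\leq\alpha n$, so (L2) follows.
\end{proof}

\subsection{Formal proof}
Suppose that Theorem~\ref{thm:embed} is false. Then there are counterexamples $(S,T)$ for infinitely many $n$, all falling under the same case. We pass to subsequences of these $n$ when needed.

Choose $\sigma>0$ with $c+2\sigma<1$ such that $\alpha_0=1-c-\sigma$ satisfies $D\geq3d^3\alpha_0^{-d}$ in case (i), and $c\leq\alpha_0^d$ in case (ii). Take $\gamma$ from Lemma~\ref{lem:res}, put $\mu=\gamma/(4r)$, and apply Lemma~\ref{lem:split} to get $K$, the core $F$ and the twigs.

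\medskip
{\bf Step 1.} We first identify the heavy vertices. Let $t=2$. List the vertices of $F$ as $x_1,x_2,\ldots$ so that the numbers $m_1\geq m_2\geq\ldots$ of twigs rooted at them do not increase, and extend the latter sequence by zeros. We may assume that $m_i/n\to\beta_i$ for every $i$. Since $\sum_i\beta_i\leq1$, there is a least $k\geq0$ with $\sum_{i>k}\beta_i\leq\mu/(2K)$. The vertices $x_1,\ldots,x_k$ are \emph{heavy}. Each has $\beta_i>0$, and we put $q_i=d\beta_i$.

If $J=J(n)$ tends to infinity slowly enough, then $\sum_{k<i\leq J}m_i\leq\mu n/K$. The twigs rooted at the vertices $x_i$ with $k<i\leq J$ are called \emph{special}. They have at most $\mu n$ edges in total. Every $x_i$ with $i>J$ is the root of at most $n/J=o(n)$ twigs. If $t\geq3$, we put $k=0$ and declare no twig special.

The \emph{level} of an edge of a twig is the length of the path that starts at the root and ends with this edge. For $j\in[K]$, let $E_j$ be the set of edges of level $j$ in twigs that are not special, omitting the edges that contain a heavy vertex. We may assume that $|E_j|/n\to\ell_j$. Put $a_j=d\ell_j+\sigma/K$. Since $T$ has at most $cn/d$ edges,
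\begin{equation}\label{eq:room}
\sum_{i=1}^kq_i\leq c\qquad\text{and}\qquad\sigma+\sum_{i=1}^kq_i+\sum_{j=1}^Ka_j\leq c+2\sigma<1.
\end{equation}

Fix an order in which to build $F$, starting each component with one vertex and then adding pendant edges. The heavy vertices that appear in the same step form a \emph{group}, which has at most $d$ members. In case (ii), start each component with a vertex of degree at least two in $T$, if it has one. Then every edge of such a component is attached at a vertex of degree at least two, and so it brings at most one heavy vertex. Thus in case (ii) all groups have one member.

\medskip
{\bf Step 2.} We now define the labellings. Label each vertex ``reserved'' with probability $\sigma$, and ``free'' otherwise. Let $R$ be the set of reserved vertices. Go through the groups in order. For each group, choose new distinct images $v_i\in V$ of its members $x_i$ that are not exceptional for the current labelling, and apply Lemma~\ref{lem:heavy} with $q_{v_i}=q_i$.

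The lemma applies, since by~\eqref{eq:room} the probability of being free is always at least $\alpha_0$. Indeed, $q_i\leq d/D\leq\alpha_0^d/(3d^2)$ in case (i), and $q_i\leq c\leq\alpha_0^d$ in case (ii). After the last group, split the free vertices independently among sets $A_1,\ldots,A_K$ and waste, so that every vertex lies in $A_j$ with probability $a_j$. This is possible by~\eqref{eq:room}.

Call a sequence $(v_1,\ldots,v_k)$ that can be chosen in this way \emph{allowed}. Being exceptional depends only on the sets $I(x)$, and hence only on the earlier centres. So the family of allowed sequences is deterministic. Each allowed sequence defines an $O(1)$-local labelling from the same variables $\xi_x$, with the same set $R$. There are at most $n^k$ allowed sequences. By Lemma~\ref{lem:res}, Theorem~\ref{thm:McD} and a union bound, we can fix the values of all $\xi_x$ so that $R$ satisfies the conclusion of Lemma~\ref{lem:res} and, for every allowed sequence,
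\begin{itemize}
\item the sets $A_1,\ldots,A_K$ are regular;
\item for each $i\in[k]$, the vertices labelled $v_i$ form $\beta_in+o(n)=m_i+o(n)$ petals at $v_i$.
\end{itemize}

{\bf Step 3.} We embed $T$. In the whole procedure we will use at most $\mu n+2r\mu n+o(n)\leq\frac45\gamma n$ vertices of $R$. So Lemma~\ref{lem:res} always provides a new vertex, a pendant edge or a link using unused vertices of $R$, even if $O(\sqrt n)$ further vertices are forbidden.

Embed $F$ into $R$ in the order fixed in Step 1. Whenever a group appears, avoid the vertices that are exceptional for the labelling defined by the earlier groups. The images of the heavy vertices then form an allowed sequence, and from now on we use its labelling. Embed the special twigs in $R$ as well. Next, embed the first edges of the twigs rooted at each heavy vertex $x_i$ using the petals labelled $v_i$. If these run out, use $R$ for the $o(n)$ edges that remain.

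Now take $j=1,\ldots,K$ in turn. Every edge of $E_j$ has exactly one vertex that is already embedded, and we place a token on its image. There are $|E_j|\leq a_jn/d$ tokens. If $t=2$, each vertex receives $o(n)$ tokens: for $j=1$ this follows from Step 1, and for $j\geq2$ it receives at most $K$. Lemma~\ref{lem:level} embeds all but $o(n)$ edges of $E_j$ using disjoint petals in $A_j$, which has not been used before. We embed the other edges of $E_j$ using $R$.

At this point the core and all twigs are embedded. Finally, add the links and pendant edges of Lemma~\ref{lem:split}(c) using $R$. We obtain a copy of $T$ in $S$, and this contradiction proves Theorem~\ref{thm:embed}. \qed

\section{Thresholds for hypertrees}\label{sec:thresholds}

All our upper bounds come from turkeys of one shape. For $k\geq2$ and $p\in(0,1)$, take a path on vertices $x_1,\ldots,x_k$, attach $\lfloor pn/(kd)\rfloor$ leaves to each $x_i$, and let $T(k,p)$ be the $r$-uniform expansion of this tree. It has $pn+O(1)$ vertices and, for large $n$, maximum degree at most $n/(kd)$. Write $\Phi_k(p)=\Phi(p/k,\ldots,p/k)$, with $k$ arguments.

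\begin{corollary}\label{cor:turkey}
If $p\in(0,1)$ and $\Phi_k(p)<0$, then for every large admissible $n$ some $S(2,r,n)$ contains no copy of $T(k,p)$. In particular, $c_r^*\leq p$, and $c_r(D)\leq p$ for all $D\leq kd$.
\end{corollary}

\begin{proof}
A copy of $T(k,p)$ gives $k$ disjoint unions of petals at distinct centres, each of size $pn/k+O(1)$. Apply Theorem~\ref{thm:stars} with $\varepsilon=|\Phi_k(p)|/2$.
\end{proof}

We will use a simple estimate for $\Phi_k$. Let
$$\psi(x)=-(1-x)\ln(1-x)=x-\sum_{j\geq2}\frac{x^j}{j(j-1)}.$$
Then $\Phi_k(p)=\frac kd\,h(p/k)-\bigl(k\psi(p/k)-\psi(p)\bigr)$. All terms in the power series of $k\psi(p/k)-\psi(p)$ are nonnegative, and $h(x)\leq x\ln(e/x)$. Keeping only the quadratic term, we get
\begin{equation}\label{eq:Phi}
\Phi_k(p)\leq\frac pd\ln\frac{ek}p-\left(1-\frac1k\right)\frac{p^2}2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
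The lower bound is Theorem~\ref{thm:embed}(i). For the upper bound, put
$$k=\left\lceil\frac Dd\right\rceil\qquad\text{and}\qquad p=\frac{2\ln D}{d(1-d/D)}.$$
We may assume that $p<1$. Since $D\geq16$, we have $p>2e/d$. As $k\leq2D/d$, this gives $ek/p<D$. Also $(1-1/k)p/2\geq(\ln D)/d$. Hence $\Phi_k(p)<0$ by~\eqref{eq:Phi}, and Corollary~\ref{cor:turkey} gives
\begin{equation}\label{eq:upper}
\max\{c_r^*,c_r(D)\}\leq\frac{2\ln D}{d(1-d/D)}.
\end{equation}
If $D\geq r^4$, then $3d^3\leq r^{3.8}\leq D^{0.95}$. So the lower bound is at least $1-\exp(-\frac{\ln D}{20d})$, and both it and $\min\{1,p\}$ have order $\min\{1,\frac{\ln D}r\}$.

For the last assertion let $k=2^{d-1}\geq4$. Then $(k-1)\ln\frac k{k-1}>\ln2$, and therefore
$$\Phi_k(1)=\frac1d\left(\ln k-(d-1)(k-1)\ln\frac k{k-1}\right)<0.$$
By continuity $\Phi_k(p)<0$ for some $p<1$, and Corollary~\ref{cor:turkey} applies.
\end{proof}

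\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every vertex has $(n-1)/d$ disjoint petals, so a hypertree with at most $(n-1)/d$ vertices can be embedded greedily. Thus $1/d\leq c_r\leq c_r^*$. For $d\geq3$,
$$\Phi_2(0.92)\leq-0.92\ln0.46-0.08\ln0.08-\tfrac43h(0.46)<0.9165-0.9199<0,$$
so $c_r^*\leq0.92$. Taking $D=r\ln r$ in~\eqref{eq:upper} gives $c_r^*\leq(2+o(1))\frac{\ln r}r$. Finally, fix $\delta\in(0,1)$ and let $c=(1-\delta)\frac{\ln d}d$. Then $(1-c)^d=d^{-1+\delta+o(1)}>c$ for large $r$, and Theorem~\ref{thm:embed}(ii) gives $c_r^*\geq c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
For $t\geq3$ use Theorem~\ref{thm:embed}(iii). For $t=2$ and $r=3$ the statement is the main theorem of~\cite{IKLM}. For $t=2$ and $r\geq4$ the answer is negative by Theorem~\ref{thm:main}.
\end{proof}

\section{Concluding remarks}

We have found the order of $c_r^*$, and of $c_r(D)$ for $D\geq r^4$, but we know $c_r$ only up to a factor of order $\ln r$. The loss occurs in Lemma~\ref{lem:heavy}, when several centres must be placed at the same time. The first case to understand is a single edge with a large star at each of its $r$ vertices.

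Theorem~\ref{thm:degree} shows that $c_r(D)<1$ for some $D$ exponential in $r$, and that $c_r(D)\to1$ as $D\to\infty$. We do not know whether, for $r\geq4$, there is a finite $D$ with $c_r(D)=1$.

Finally, our results are asymptotic. They do not settle the exact problem on colourful matchings in graphs, namely the multiplicity version of the Ryser--Brualdi--Stein conjecture proposed in~\cite{AFMS}.

\end{document}
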